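\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\KK}{{\mathcal K}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of existence for\\ reflected rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Aida's existence theorem for reflected differential
equations driven by $p$-rough paths, $2\le p<3$, including its estimates.
We freeze the reflection term, solve an equation without boundary, and apply
Schauder's theorem to the reflection term alone, in the uniform norm and on
the whole time interval. The driving rough path need not be geometric.

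{\it Keywords:}\, rough path, normal reflection, Skorohod problem,
Schauder's fixed point theorem
\end{abstract}

\section{Introduction}

In \cite{aida}, Aida introduced the reflected rough differential equation
\begin{align}
dY_t=\sigma(Y_t)\,dX_t+d\Phi_t,\qquad Y_0=y_0\in\bar D, \label{rrde}
\end{align}
on a domain $D\subset\RR^d$. Here $X$ is a $p$-rough path with $2\le p<3$, and
$\Phi$ is a path of bounded variation which pushes $Y$ along an inward normal
at the boundary. His main result, \cite[Theorem 4.5]{aida}, gives a solution
and estimates for it when $\sigma\in C^3_b$ and $D$ satisfies the condition
(H1) recalled below. The proof uses a scheme of Davie's type \cite{davie},
each step of which is an implicit Skorohod problem. This problem is solved by
a second approximation, the scheme is bounded by induction over the partition,
and the limit is identified by Lyons' continuity theorem.

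The closest later work is that of Aida \cite{aida2,aida3}, who brought
Schauder's theorem to this problem and weakened the assumptions on $D$ and
$\sigma$. His unknown consists of a controlled path, its Gubinelli derivative
and $\Phi$. This requires an extension of the rough integral, estimates and
compact embeddings in norms with several auxiliary exponents, and the gluing
of local solutions. Allan, Liu and Pr\"omel \cite{alp} also use Schauder's
theorem for controlled paths, in the case of c\`adl\`ag drivers and reflecting
barriers. Deya, Gubinelli, Hofmanov\'a and Tindel \cite{dght} treat geometric
rough paths by smooth approximation, the sewing lemma and a rough Gronwall
lemma. For moving convex sets, see \cite{cmr}. Solutions need not be unique
even in a half plane \cite{gassiat}, so a contraction argument cannot be
expected.

In this paper the only unknown is $\Phi$. Given a candidate $\phi$, we solve
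$dY=\sigma(Y)dX+d\phi$ without boundary, and take the reflection term of
$Y-\phi$ as the new candidate. Let $\omega$ control $X$. If the variation of
$\phi$ is at most $M\omega^{1/p}$ on short intervals, then the increments of
$Y-\phi$ on those intervals are at most
\[
\|\sigma\|_\infty\,\omega^{1/p}+O\bigl((1+M)^2\omega^{2/p}\bigr).
\]
The leading term does not involve $M$, so for a suitable $M$ the new candidate
satisfies the same bound, and Schauder's theorem applies. The lower order
effect of $\Phi$ on the integral is also what makes the earlier proofs work.
The simplification is that, once $\phi$ is frozen, this effect can be read off
from the classical theorem on equations without reflection, which \cite{aida}
uses as well. We need no approximation scheme, controlled paths or gluing,
and we prove no new estimate for rough integrals.

Section 2 fixes the notation and recalls the classical results that we use.
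Section 3 proves the theorem. Section 4, which is not needed for that proof,
extends the argument to domains satisfying the conditions (A) and (B), and
recovers the existence theorem of \cite{aida} for $p<2$.

\section{Preliminary}

Fix $T>0$. Vectors and tensors carry their Euclidean norms. For a continuous
path $w$ on $[0,T]$ we write $w_{s,t}=w_t-w_s$. Its total variation on $[s,t]$
is $\|w\|_{[s,t]}$, and its oscillation is
$\|w\|_{\infty,[s,t]}=\max_{s\le u\le v\le t}|w_{u,v}|$.

Let $D\subset\RR^d$ be a connected domain, and let $B(z,r)$ denote the open
ball. The inward unit normals at $z\in\partial D$ form the set
${\cal N}_z=\bigcup_{r>0}{\cal N}_{z,r}$, where
\[
{\cal N}_{z,r}=\{{\bm n}\in\RR^d~|~|{\bm n}|=1,\ B(z-r{\bm n},r)\cap D=\emptyset\}.
\]
Given a continuous path $w$ with $w_0\in\bar D$, the Skorohod problem asks for
a continuous path $\phi$ of bounded variation such that $\xi=w+\phi$ satisfies
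\begin{align}
\xi_t\in\bar D,\qquad
\phi_t=\int_0^t1_{\partial D}(\xi_s)\,{\bm n}(s)\,d\|\phi\|_{[0,s]}
\qquad(0\le t\le T), \label{SP}
\end{align}
with ${\bm n}$ Borel and ${\bm n}(s)\in{\cal N}_{\xi_s}$ whenever
$\xi_s\in\partial D$. If there is exactly one solution, we denote $\phi$ by
$L(w)$.

\begin{defin}
We consider the following conditions on $D$.
\begin{enumerate}
\item[(A)] For some $r_0>0$, we have ${\cal N}_z={\cal N}_{z,r_0}\ne\emptyset$
at every $z\in\partial D$.
\item[(H1)] (A) holds, $L(w)$ is defined for every continuous $w$ with
$w_0\in\bar D$, and for some $C_D>0$ independent of $w$,
\[
\|L(w)\|_{[s,t]}\le C_D\|w\|_{\infty,[s,t]}\qquad(0\le s\le t\le T).
\]
\end{enumerate}
\end{defin}

Under (A), expanding $|z'-z+r_0{\bm n}|^2\ge r_0^2$ gives
\begin{align}
2(z-z',{\bm n})\le r_0^{-1}|z-z'|^2
\qquad(z\in\partial D,\ z'\in\bar D,\ {\bm n}\in{\cal N}_z). \label{ball}
\end{align}
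The next estimate goes back to Tanaka \cite{tanaka} and Saisho \cite{saisho}.
We include the proof to show that it needs only (A).

\begin{lem}\label{skorohod}
Assume {\rm (A)}. Let $\phi,\phi'$ solve the Skorohod problems for $w,w'$.
If $\max_t|w_t-w'_t|\le a$ and $\|\phi\|_{[0,T]}+\|\phi'\|_{[0,T]}\le R$, then
\[
\max_t|\phi_t-\phi'_t|^2\le 2R\,(a+a^2/r_0)\,e^{2R/r_0}.
\]
\end{lem}

\begin{proof}
Put $h=\phi-\phi'=(\xi-\xi')-(w-w')$ and
$V_t=\|\phi\|_{[0,t]}+\|\phi'\|_{[0,t]}$. By (\ref{SP}) and (\ref{ball}),
\[
|h_t|^2=2\int_0^t(h,dh)\le\frac1{r_0}\int_0^t|\xi-\xi'|^2\,dV+2aR .
\]
Insert $|\xi-\xi'|^2\le2|h|^2+2a^2$ and apply Gronwall's inequality.
\end{proof}

A control is a continuous function $\rho(s,t)\ge0$, defined for $s\le t$, such
that $\rho(s,u)+\rho(u,t)\le\rho(s,t)$. For $2\le p<3$, the set
$\Omega_p(\RR^m)$ of $p$-rough paths consists of the continuous maps
$Z_{s,t}=(1,Z^1_{s,t},Z^2_{s,t})$ which satisfy Chen's identity
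\[
Z^1_{s,t}=Z^1_{s,u}+Z^1_{u,t},\qquad
Z^2_{s,t}=Z^2_{s,u}+Z^2_{u,t}+Z^1_{s,u}\otimes Z^1_{u,t}
\]
and the bounds $|Z^i_{s,t}|\le\rho(s,t)^{i/p}$, $i=1,2$, for some control
$\rho$. We then say that $\rho$ controls $Z$.

All that we use from rough path theory is Lyons' theorem \cite{lyons} in the
following form. See \cite[Section 6.2]{lq}, and also \cite{davie},
\cite{lejay} and \cite[Chapter 8]{fh}.

\begin{thm}\label{lyons}
Let $2\le p<3$, $f\in C^3_b(\RR^d,{\cal L}(\RR^m,\RR^d))$ and $y_0\in\RR^d$.
For every $Z\in\Omega_p(\RR^m)$, the equation $dY=f(Y)dZ$, $Y_0=y_0$, has a
unique solution $Y\in\Omega_p(\RR^d)$. Write $Y_t=y_0+Y^1_{0,t}$.
\begin{enumerate}
\item[$(1)$] There is $\kappa\ge1$, depending only on $p$ and $f$, such that if
$\rho$ controls the restriction of $Z$ to $[s,t]$ and $\rho(s,t)\le1$, then
\[
|Y^i_{s,t}|\le\kappa\rho(s,t)^{i/p}\quad(i=1,2),\qquad
|Y^1_{s,t}-f(Y_s)Z^1_{s,t}|\le\kappa\rho(s,t)^{2/p}.
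\]
\item[$(2)$] If $Z_k$ and $Z$ have a common control and $Z_k\to Z$ uniformly in
$(s,t)$, then the corresponding paths $t\mapsto Y_t$ converge uniformly.
\end{enumerate}
\end{thm}

Part (1) is the usual a priori estimate for the equation started from $Y_s$ at
time $s$. Its constant does not depend on $Y_s$, because the $C^3_b$ norm is
translation invariant. Its last bound follows from the expansion
$Y^1_{s,t}=f(Y_s)Z^1_{s,t}+(Df\,f)(Y_s)Z^2_{s,t}+O(\rho(s,t)^{3/p})$.
Part (2) is the continuity theorem in $q$-variation for any $q\in(p,3)$.
Indeed, if $\rho$ is the common control and $a_k$ is the uniform distance, then
$|(Z_k)^i_{s,t}-Z^i_{s,t}|\le2a_k^{1-p/q}\rho(s,t)^{i/q}$.

We also use Schauder's theorem \cite[Theorem 11.1]{gt}: a continuous map of a
nonempty compact convex subset of a Banach space into itself has a fixed point.

\section{Reflected equations driven by $p$-rough paths, $2\le p<3$}

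Let $X\in\Omega_p(\RR^n)$ be controlled by $\omega$, and put $x_t=X^1_{0,t}$.
For a continuous path $\phi$ of bounded variation in $\RR^d$, define
$\hat X(\phi)\in\Omega_p(\RR^n\oplus\RR^d)$ by
\begin{align*}
\hat X(\phi)^1_{s,t}&=(x_{s,t},\phi_{s,t}),\\
\hat X(\phi)^2_{s,t}&=\Bigl(X^2_{s,t},\ \int_s^tx_{s,u}\otimes d\phi_u,\
\int_s^t\phi_{s,u}\otimes dx_u,\ \int_s^t\phi_{s,u}\otimes d\phi_u\Bigr).
\end{align*}
Chen's identity follows from the additivity of Stieltjes integrals.
Integration by parts gives
$\int_s^t\phi_{s,u}\otimes dx_u=\int_s^td\phi_u\otimes x_{u,t}$, so all three
integrals are integrals against $d\phi$. Hence
\begin{align}
|\hat X(\phi)^i_{s,t}|\le\bigl(\omega(s,t)^{1/p}+\|\phi\|_{[s,t]}\bigr)^i,
\qquad i=1,2. \label{lift}
\end{align}
For $\sigma:\RR^d\to{\cal L}(\RR^n,\RR^d)$, put
$\hat\sigma(y)(a,b)=\sigma(y)a+b$. The notion of solution is that of
\cite[Definition 4.1]{aida}.

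\begin{defin}\label{solution}
Let $Y\in\Omega_p(\RR^d)$, and let $\Phi$ be continuous and of bounded
variation. The pair $(Y,\Phi)$ solves (\ref{rrde}) if
\begin{enumerate}
\item[(1)] (\ref{SP}) holds with $\xi_t=Y_t=y_0+Y^1_{0,t}$ and $\phi=\Phi$;
\item[(2)] $Y$ solves the rough differential equation
$dY=\hat\sigma(Y)\,d\hat X(\Phi)$, $Y_0=y_0$.
\end{enumerate}
\end{defin}

\begin{thm}\label{main}
Assume {\rm (H1)} and $\sigma\in C^3_b$. For every $y_0\in\bar D$, the equation
$(\ref{rrde})$ has a solution $(Y,\Phi)$ such that, for $0\le s\le t\le T$,
\begin{align}
|Y^i_{s,t}|&\le C(1+\omega(0,T))^i\,\omega(s,t)^{i/p},\qquad i=1,2,\label{estY}\\
\|\Phi\|_{[s,t]}&\le C(1+\omega(0,T))\,\omega(s,t)^{1/p}.\label{estPhi}
\end{align}
The constant $C$ depends only on $\sigma$, $C_D$ and $p$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.5]{aida}, which has the same hypotheses and the
factor $(1+\omega(0,T))^3$ in each estimate.
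\end{rem}

Let $\kappa$ be the constant of Theorem~\ref{lyons} for $f=\hat\sigma$, and set
\[
M=C_D(1+\|\sigma\|_\infty),\qquad
\ep=\bigl(\kappa(1+M)^2\bigr)^{-p},\qquad
N=1+\omega(0,T)/\ep .
\]
We call $[s,t]$ {\it short} if $\omega(s,t)\le\ep$. Subintervals of a short
interval are short. Every interval splits into at most $N$ short ones: cut off
successive pieces on which $\omega$ equals $\ep$, and use superadditivity.
Define
\[
\KK=\bigl\{\phi\in C([0,T],\RR^d)~\big|~\phi_0=0,\
\|\phi\|_{[s,t]}\le M\omega(s,t)^{1/p}\ \mbox{for all short }[s,t]\bigr\},
\]
with the uniform norm. Splitting $[s,t]$ gives
\begin{align}
\|\phi\|_{[s,t]}\le NM\omega(s,t)^{1/p}
\qquad(\phi\in\KK,\ 0\le s\le t\le T). \label{global}
\end{align}
Thus $\KK$ is bounded and equicontinuous. It contains $0$, and it is convex and
closed because total variation is convex and lower semicontinuous. So $\KK$ is
compact.

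For $\phi\in\KK$, let $Y(\phi)$ be the solution of
$dY=\hat\sigma(Y)\,d\hat X(\phi)$, $Y_0=y_0$, given by Theorem~\ref{lyons}. Put
\[
w(\phi)_t=Y(\phi)_t-\phi_t,\qquad F(\phi)=L(w(\phi)).
\]

\begin{lem}\label{invariance}
$F$ maps $\KK$ into itself.
\end{lem}

\begin{proof}
Let $\phi\in\KK$, write $Y=Y(\phi)$ and $w=w(\phi)$, and let $[s,t]$ be short.
By (\ref{lift}), $\rho=(1+M)^p\omega$ controls $\hat X(\phi)$ on $[s,t]$, and
$\rho(s,t)\le1$. Since
$\hat\sigma(Y_s)\hat X(\phi)^1_{s,t}=\sigma(Y_s)x_{s,t}+\phi_{s,t}$,
Theorem~\ref{lyons}\,(1) and the choice of $\ep$ give
\[
|w_{s,t}-\sigma(Y_s)x_{s,t}|
=|Y^1_{s,t}-\hat\sigma(Y_s)\hat X(\phi)^1_{s,t}|
\le\kappa(1+M)^2\omega(s,t)^{2/p}\le\omega(s,t)^{1/p}.
\]
The same holds on every subinterval of $[s,t]$, so
\begin{align}
\|w\|_{\infty,[s,t]}\le(1+\|\sigma\|_\infty)\,\omega(s,t)^{1/p}. \label{osc}
\end{align}
Now (H1) gives $\|F(\phi)\|_{[s,t]}\le M\omega(s,t)^{1/p}$.
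\end{proof}

\begin{lem}\label{continuity}
$F$ is continuous on $\KK$.
\end{lem}

\begin{proof}
Let $\phi^k\to\phi$ in $\KK$. Replace each of the three integrals against
$d\phi$ in $\hat X(\phi)^2_{s,t}$ by its Riemann sum over $j$ equal parts of
$[s,t]$. The error is at most $\|\phi\|_{[0,T]}$ times the modulus of continuity
of $x$ or $\phi$ at $T/j$. By (\ref{global}), it tends to $0$ as $j\to\infty$,
uniformly in $s,t$ and $\phi\in\KK$. For fixed $j$ the sums are continuous in
$\phi$, uniformly in $s,t$. Hence $\hat X(\phi^k)\to\hat X(\phi)$ uniformly.

By (\ref{lift}) and (\ref{global}), these rough paths have the common control
$(1+NM)^p\omega$. So $w(\phi^k)\to w(\phi)$ uniformly, by
Theorem~\ref{lyons}\,(2). The paths $F(\phi^k)$ and $F(\phi)$ lie in $\KK$, so
their total variations are bounded. Lemma~\ref{skorohod} now gives
$F(\phi^k)\to F(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
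By Schauder's theorem, there is $\Phi\in\KK$ with $\Phi=L(w(\Phi))$. Let
$Y=Y(\Phi)$. Condition (2) of Definition~\ref{solution} holds by construction.
Condition (1) holds because $Y_t=w(\Phi)_t+L(w(\Phi))_t$.

Since $N\le(1+\omega(0,T))/\ep$, (\ref{global}) gives (\ref{estPhi}). Put
$A=\kappa(1+M)$. As in Lemma~\ref{invariance}, Theorem~\ref{lyons}\,(1) gives
$|Y^i_{u,v}|\le A^i\omega(u,v)^{i/p}$ for short $[u,v]$. Split $[s,t]$ into
short intervals $I_1,\dots,I_l$ with $l\le N$. By Chen's identity,
\[
Y^1_{s,t}=\sum_kY^1_{I_k},\qquad
Y^2_{s,t}=\sum_kY^2_{I_k}+\sum_{j<k}Y^1_{I_j}\otimes Y^1_{I_k}.
\]
The $i$-th formula has at most $N^i$ terms, each bounded by
$A^i\omega(s,t)^{i/p}$. This proves (\ref{estY}), and $C=(A/\ep)^2$ works in
both estimates.
\end{proof}

\section{Reflected equations on domains satisfying (A) and (B)}

The inequality in (H1) was used only for paths of small oscillation. In that
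form it follows from (A) and the following condition.
\begin{enumerate}
\item[(B)] There are $\delta>0$ and $\beta\ge1$ such that each $z\in\partial D$
has a unit vector $l_z$ with $(l_z,{\bm n})\ge1/\beta$ for all
${\bm n}\in{\cal N}_{z'}$ and $z'\in B(z,\delta)\cap\partial D$.
\end{enumerate}
Under (A) and (B), the Skorohod problem has a unique solution for every
continuous $w$ with $w_0\in\bar D$ \cite{saisho}.

\begin{thm}\label{AB}
Assume {\rm (A)} and {\rm (B)}, and let $y_0\in\bar D$. Below, $C$ depends only
on $\sigma,p,r_0,\beta,\delta$.
\begin{enumerate}
\item[$(1)$] If $2\le p<3$ and $\sigma\in C^3_b$, the conclusion of
Theorem~$\ref{main}$ holds.
\item[$(2)$] Let $1\le p<2$, $\sigma\in C^1_b$ and
$|x_{s,t}|\le\omega(s,t)^{1/p}$. Then there is a pair $(y,\Phi)$ satisfying
$(\ref{SP})$ and the Young equation $y_t=y_0+\int_0^t\sigma(y_s)dx_s+\Phi_t$,
with
\[
|y_{s,t}|+\|\Phi\|_{[s,t]}\le C(1+\omega(0,T))\,\omega(s,t)^{1/p}.
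\]
\end{enumerate}
\end{thm}

Part (2) is \cite[Theorem 3.1]{aida}. Existence in (1) is known from
\cite{aida2,aida3}, under weaker regularity of $\sigma$ which our argument does
not reach. The next lemma is a local form of Saisho's estimates \cite{saisho}.

\begin{lem}\label{local}
Assume {\rm (A)} and {\rm (B)}. Put $C_D=1+4\beta^2$ and
$b=\min\{\delta/2,\,r_0/(2\beta^2)\}$. If
$\|w\|_{\infty,[s,t]}<\eta:=b/(1+C_D)$, then
$\|L(w)\|_{[s,t]}\le C_D\|w\|_{\infty,[s,t]}$.
\end{lem}

\begin{proof}
Let $\phi=L(w)$ and $\xi=w+\phi$. For $u\in[s,t]$, put
$a=\|w\|_{\infty,[s,u]}$ and $v=\|\phi\|_{[s,u]}$. Suppose that $a+v\le b$ and
$v>0$. During $[s,u]$, the path $\xi$ visits some $z\in\partial D$ and stays in
$B(z,\delta)$. Hence $v\le\beta(l_z,\phi_{s,u})\le\beta|\phi_{s,u}|$. By
(\ref{ball}),
\[
|\phi_{s,u}|^2=2\int_s^u(\xi_{s,r}-w_{s,r},d\phi_r)
\le\bigl((a+v)^2/r_0+2a\bigr)v .
\]
Together these give $v\le(a+v)/2+2\beta^2a$, that is, $v\le C_Da$. This is also
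true if $v=0$. So $a+v\le b$ implies $a+v\le(1+C_D)a<b$. As $a+v$ is continuous
in $u$ and vanishes at $u=s$, it never reaches $b$. Take $u=t$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{AB}$]
(1) Take $C_D$ from Lemma~\ref{local}, and decrease $\ep$ in Section 3 so that
$(1+\|\sigma\|_\infty)\ep^{1/p}<\eta$. By (\ref{osc}), Lemma~\ref{local} can
then replace (H1) in Lemma~\ref{invariance}. Nothing else changes.

(2) Put $M'=(1+C_D)(1+\|\sigma\|_\infty)$. Let $\KK'$ be the compact convex set
of continuous paths $y$ starting at $y_0$ with $|y_{s,t}|\le M'\omega(s,t)^{1/p}$
on short intervals, where $\ep$ is chosen below. For $y\in\KK'$, put
$w=y_0+\int_0^\cdot\sigma(y)dx$. On short intervals, Young's inequality
\cite{young} gives
\begin{align}
|w_{s,t}-\sigma(y_s)x_{s,t}|\le c_p\|D\sigma\|_\infty M'\omega(s,t)^{2/p},
\label{young}
\end{align}
with $c_p$ depending only on $p$. Choose $\ep\le1$ so that
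$c_p\|D\sigma\|_\infty M'\ep^{1/p}\le1$ and
$(1+\|\sigma\|_\infty)\ep^{1/p}<\eta$. Then (\ref{osc}) holds, and
Lemma~\ref{local} gives
$\|L(w)\|_{[s,t]}\le C_D(1+\|\sigma\|_\infty)\omega(s,t)^{1/p}$ on short
intervals. In particular, $w+L(w)\in\KK'$, and $\|L(w)\|_{[0,T]}$ is bounded
uniformly in $y$.

Since $2/p>1$, (\ref{young}) shows that the Riemann sums for $w_t$ converge
uniformly in $t$ and $y\in\KK'$. Thus $y\mapsto w$ is continuous, and by
Lemma~\ref{skorohod} so is $y\mapsto w+L(w)$. A fixed point of this map, with
$\Phi=L(w)$, is a solution. Splitting $[s,t]$ into short intervals gives the
estimate.
\end{proof}

\end{document}
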